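# Concave-function transfer for every unitarily invariant norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f\ge0$ be concave on $[0,\infty)$ and let $A_1,\dots,A_m$ be complex $n\times n$ matrices. We prove that for every unitarily invariant norm there are unitaries $W_j$ with
$$\Big\|f\Big(\Big|\sum_j A_j\Big|\Big)\Big\|\le\Big\|\sum_j W_jf(|A_j|)\Big\|.$$
Hence the concave and linear versions of Lee's problem have the same best constant for every such norm, in every fixed dimension. This was known for Schatten norms. We also determine which functions attain the linear constant, prove a Cauchy–Schwarz inequality for all concave $f$, and show that the transfer fails for Schatten quasi-norms. For $1<p<2$ we compute the best Schatten constant when $n\le m$, and prove that the best constant increases strictly with $n$ for all $n$.

## 1. Known and new results

Write $M_n$ for the complex $n\times n$ matrices and $|A|=(A^*A)^{1/2}$. Throughout, $\|\cdot\|$ is a unitarily invariant norm on $M_n$, $\|\cdot\|_p$ is the Schatten $p$-norm, and $f:[0,\infty)\to[0,\infty)$ is concave and not identically zero. Such an $f$ is nondecreasing. It is positive on $(0,\infty)$, and $t/f(t)$ is nondecreasing there.

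For a fixed norm and fixed $m,n$, let $c(f)$ be the least constant such that
$$\Big\|f\Big(\Big|\sum_{j=1}^mA_j\Big|\Big)\Big\|\le c(f)\,\Big\|\sum_{j=1}^mf(|A_j|)\Big\|\qquad(A_1,\dots,A_m\in M_n).$$
Put $c^{\rm lin}=c(\mathrm{id})$ and $c^{\rm conc}=\sup_fc(f)$. For Schatten norms we add the subscripts $p,m,n$.

### Previous results

Rotfel'd [12] proved the inequality with constant $1$ for the trace norm. The constant $1$ works for all norms when the summands are positive (Bourin–Uchiyama [5]) or normal (Bourin [4]). Lee [7] raised the problem of best constants for general matrices. Bounds for functions satisfying an additional geometric convexity hypothesis appear in [7, 13]. See [6] for a recent survey.

The best transfer result I know of is due to Li [8]:
$$c^{\rm conc}_{p,m,n}=c^{\rm lin}_{p,m,n}\qquad(1\le p\le\infty).\tag{1}$$
Its proof works with $p$-th powers and is specific to Schatten norms.

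The following is known about the linear Schatten constants.

- The dimension-free Frobenius constant is due to Lin–Zhang [9] for $m=2$ and to Tang–Zhang [13] in general. Tang–Zhang also proved the bound $m^{1/2-1/(2p)}$. T. Zhang [15] found the fixed-dimensional constants for $p=2,\infty$.
- For $p\ge2$, Qiu [11] proved the formula conjectured in [13] for $\sup_nc^{\rm lin}_{p,m,n}$. The supremum is attained at $n=m$.
- For $1<p<2$ that formula fails [10, 11, 14], and determining the constants is posed as an open problem in [8, 11]. On the basis of a numerical example, Qiu suggested that the constant may grow with the dimension and that the supremum might not be attained.

### New results

Define
$$\theta(f)=\sup_{t>0}\frac{t f'_+(t)}{f(t)}\in[0,1].$$
For example, $\theta(t^\alpha)=\alpha$.

**Theorem A.** *For every unitarily invariant norm, every $f$, and all $A_1,\dots,A_m\in M_n$, there are unitaries $W_1,\dots,W_m\in M_n$ such that, with $\theta=\theta(f)$,*
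$$\Big\|f\Big(\Big|\sum_jA_j\Big|\Big)\Big\|\le\theta\Big\|\sum_jW_jf(|A_j|)\Big\|+(1-\theta)\Big\|\sum_jf(|A_j|)\Big\|\le\Big\|\sum_jW_jf(|A_j|)\Big\|.$$

The unitaries may depend on the norm. They act on the left only, so $|W_jf(|A_j|)|=f(|A_j|)$. Consequently, for any function $\Omega$, an inequality $\|\sum_j A_j\|\le\Omega(|A_1|,\dots,|A_m|)$ valid on $M_n$ implies
$$\Big\|f\Big(\Big|\sum_j A_j\Big|\Big)\Big\|\le\Omega\big(f(|A_1|),\dots,f(|A_m|)\big).$$

**Corollary B.** *For every unitarily invariant norm and all $m,n$,*
$$c(f)\le1+\theta(f)\,(c^{\rm lin}-1),\qquad\text{and hence}\qquad c^{\rm conc}=c^{\rm lin}.$$
*If $c^{\rm lin}>1$, then $c(f)=c^{\rm lin}$ if and only if $\theta(f)=1$.*

This extends (1) to all unitarily invariant norms. Even for Schatten norms it gives a strictly better bound than (1) whenever $\theta(f)<1<c^{\rm lin}$.

**Theorem C.** *For every unitarily invariant norm, every $f$, and all $A_j\in M_n$,*
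$$\Big\|f\Big(\Big|\sum_jA_j\Big|\Big)\Big\|\le\Big\|\sum_jf(|A_j|)\Big\|^{1/2}\Big\|\sum_jf(|A_j^*|)\Big\|^{1/2}\le\sqrt{\min\{m,n\}}\,\Big\|\sum_jf(|A_j|)\Big\|.$$

No geometric convexity is assumed. The first inequality contains the theorems of Rotfel'd, Bourin–Uchiyama and Bourin quoted above, and its proof uses none of them.

The next theorem concerns the common value of $c^{\rm conc}$ and $c^{\rm lin}$. For Schatten norms we denote it by $c_{p,m,n}$.

**Theorem D.**

*(i) Let $n\le m$, let $\phi$ be the symmetric gauge function of the norm, and let $\phi^*$ be its dual. Then*
$$c^{\rm conc}=\max\Big\{\Big(\sum_ig_i\Big)^{1/2}\Big(\sum_ig_iy_i^2\Big)^{1/2}:\ g,y\in\mathbb R_+^n,\ \phi(g)\le1,\ \phi^*(y)\le1\Big\}.$$

*In the remaining parts, $1<p<2$ and $m\ge2$.*

*(ii) If $n\le m$ and $r=p/(2-p)$, then*
$$c_{p,m,n}=\max_{x\ge1}\frac{(x+n-1)^{1/2}\,(x^r+n-1)^{1/(2r)}}{(x^p+n-1)^{1/p}}.$$

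*(iii) For every $n\ge1$, $c_{p,m,n}<c_{p,m,n+1}$. In particular, the dimension-free constant is attained in no finite dimension.*

*(iv) The dimension-free constant satisfies*
$$\tfrac12m^{(p-1)/2}\le\sup_n c_{p,m,n}^{\,p}\le1+\tfrac12m^{(p-1)/2}.$$

Part (iii) confirms Qiu's suggestion. By (iv), the dimension-free constant is asymptotic to $2^{-1/p}m^{1/2-1/(2p)}$ as $m\to\infty$. Its exact value for $1<p<2$ is not determined here.

Finally, Corollary B does not extend to quasi-norms.

**Proposition E.** *If $0<p<1$ and $m,n\ge2$, then $c^{\rm lin}_{p,m,n}<c^{\rm conc}_{p,m,n}=\min\{m,n\}^{1/p-1}$.*

**Method.** We order the singular values of all the summands in a single list. We bound $f$ at the $i$-th singular value of the sum by its tangent at the $i$-th entry of this list. Two summations by parts then give a sum over intervals of indices, which telescopes. The step of discarding the largest singular directions as a low-rank perturbation is also used in Li's single-cap argument [8].

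## 2. Preliminaries

Standard facts on singular values and norms can be found in [2]. For a rectangular matrix $X$, let $s_1(X)\ge s_2(X)\ge\cdots$ be its singular values, continued by zeros.

A *weight* is a sequence $y_1\ge\dots\ge y_n\ge0$, continued by $y_i=0$ for $i>n$. For a matrix $X$ of any size, put
$$N_y(X)=\sum_{i\ge1}y_is_i(X).$$
We use three properties.

**(N1)** $N_y$ is a nonnegative combination of Ky Fan norms. So it is a seminorm, and $N_y(CXD)\le N_y(X)$ for contractions $C,D$. The same applies to the shifted weight $(y_{K+i})_{i\ge1}$.

**(N2)** Let $X$ be a $2\times2$ block matrix with possibly rectangular diagonal blocks $X_1,X_2$, where $\operatorname{rank}X_1\le K$. Then
$$N_y(X)\ge N_y(X_1\oplus X_2)\ge N_y(X_1)+\sum_{i\ge1}y_{K+i}s_i(X_2).$$
The first inequality holds because $X_1\oplus X_2$ is the average of $X$ and $(I\oplus-I)X(I\oplus-I)$. The second is the rearrangement inequality.

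**(N3)** For $X\in M_n$, $\|X\|$ is the maximum of $N_y(X)$ over weights with $\phi^*(y)\le1$.

Let $\mathcal O_y$ be the set of positive semidefinite matrices in $M_n$ with eigenvalues $y_1,\dots,y_n$. The following duality appears for Schatten norms in [11].

**Lemma 1.** *For positive semidefinite $Q_1,\dots,Q_m\in M_n$,*
$$\max_{W_j\text{ unitary}}N_y\Big(\sum_jW_jQ_j\Big)=\max_{Y\in\mathcal O_y}\sum_j\|YQ_j\|_1.$$
*This number is at least $N_y(\sum_jC_jQ_j)$ for all $k\times n$ contractions $C_j$ and all $k$.*

*Proof.* Let $X=\sum_jC_jQ_j$ have polar decomposition $X=U|X|$. Take an orthonormal eigenbasis of $|X|$, ordered by nonincreasing eigenvalue, and let $Y=\operatorname{diag}(y_1,\dots,y_n)$ in this basis. Then
$$N_y(X)=\operatorname{Tr}(|X|Y)=\sum_j\operatorname{Tr}(U^*C_jQ_jY)\le\sum_j\|YQ_j\|_1.\tag{2}$$
Conversely, given $Y\in\mathcal O_y$, choose unitaries $W_j$ with $\operatorname{Tr}(W_jQ_jY)=\|YQ_j\|_1$. Von Neumann's trace inequality gives $\sum_j\|YQ_j\|_1\le N_y(\sum_jW_jQ_j)$. ∎

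**Lemma 2.** *Let $Q,Y\ge0$, let $v$ be a unit vector with $Qv=0$, and let $q\ge0$. Then*
$$\|Y(Q+qvv^*)\|_1\ge\|YQ\|_1+q\operatorname{dist}(Yv,\operatorname{ran}YQ).$$

*Proof.* Let $E$ be the orthogonal projection onto $\operatorname{ran}YQ$. Split the domain as $v^\perp\oplus\mathbb Cv$ and the target as $\operatorname{ran}E\oplus\ker E$. The diagonal blocks of $Y(Q+qvv^*)$ are $YQ$ and $q(I-E)Yvv^*$. Deleting the off-diagonal blocks does not increase the trace norm. ∎

## 3. The telescoping estimate

Fix $A_1,\dots,A_m$, the function $f$, and a weight $y$. Put
$$S=\sum_jA_j,\qquad G=\sum_jf(|A_j|),\qquad G_*=\sum_jf(|A_j^*|).$$

Take a full singular value decomposition of each $A_j$, including zero singular values. List all $mn$ singular triples $(t_a,u_a,v_a)$ so that $t_1\ge\dots\ge t_{mn}\ge0$. Let $J_j$ be the set of indices coming from $A_j$. Then $(u_a)_{a\in J_j}$ and $(v_a)_{a\in J_j}$ are orthonormal bases of $\mathbb C^n$. With $q_a=f(t_a)$ we have
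$$A_j=\sum_{a\in J_j}t_au_av_a^*,\qquad f(|A_j|)=\sum_{a\in J_j}q_av_av_a^*,\qquad f(|A_j^*|)=\sum_{a\in J_j}q_au_au_a^*.$$

Let $\Pi_K$ be the orthogonal projection onto $\{v_1,\dots,v_K\}^\perp$, with $\Pi_0=I$. For $0\le K<L\le mn$ define
$$B_{K,L}=\sum_{K<a\le L}q_au_av_a^*,\qquad\rho(K,L)=\sum_{i\ge1}y_{K+i}\,s_i(B_{K,L}\Pi_K).$$

**Proposition 3.** *Suppose that real numbers $\Phi(0)=0,\Phi(1),\dots,\Phi(mn)$ satisfy*

*(a) $\Phi(L)-\Phi(K)\ge\rho(K,L)$ for $0\le K<L\le mn$;*

*(b) $\Phi(L)-\Phi(L-1)\ge y_Lq_L$ for $1\le L\le mn$.*

*Then, with $\theta=\theta(f)$,*
$$N_y(f(|S|))\le\theta\,\Phi(mn)+(1-\theta)\sum_{a=1}^{mn}y_aq_a\le\Phi(mn).$$

*Proof.* Write $s_i=s_i(S)$. Let $R$ be the number of nonzero $t_a$, so that $s_i=0$ for $i>R$. For $1\le a\le R$ put
$$d_a=f'_+(t_a),\qquad e_a=t_a/q_a,\qquad\theta_a=d_ae_a\in[0,\theta].$$
Put also $d_0=0$, $e_{R+1}=0$, and $\theta_a=0$ for $a>R$. Since the $t_a$ are nonincreasing,
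$$0=d_0\le d_1\le\dots\le d_R,\qquad e_1\ge\dots\ge e_R\ge e_{R+1}=0.$$

*Step 1: tangent lines.* For $i\le R$, concavity gives
$$f(s_i)\le q_i+d_i(s_i-t_i)=(1-\theta_i)q_i+d_is_i.$$
For $R<i\le mn$ we have $f(s_i)=f(0)=q_i$. Since $f$ is nondecreasing, $N_y(f(|S|))=\sum_iy_if(s_i)$. Writing $d_i=\sum_{K<i}(d_{K+1}-d_K)$, we obtain
$$N_y(f(|S|))\le\sum_{a=1}^{mn}(1-\theta_a)y_aq_a+\sum_{K=0}^{R-1}(d_{K+1}-d_K)\sum_{i\ge1}y_{K+i}s_{K+i}.\tag{3}$$

*Step 2: the tails.* The matrix $S-S\Pi_K$ has rank at most $K$, so $s_{K+i}\le s_i(S\Pi_K)$. Also $v_a^*\Pi_K=0$ for $a\le K$, and $t_a=q_a\sum_{L=a}^R(e_L-e_{L+1})$ for $a\le R$. Therefore
$$S\Pi_K=\sum_{L=K+1}^R(e_L-e_{L+1})\,B_{K,L}\Pi_K.$$
The coefficients are nonnegative. By (N1) for the shifted weight, and then (a),
$$\sum_{i\ge1}y_{K+i}s_{K+i}\le\sum_{L=K+1}^R(e_L-e_{L+1})\,\rho(K,L)\le\sum_{L=K+1}^R(e_L-e_{L+1})\sum_{K<a\le L}\delta_a,\tag{4}$$
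where $\delta_a=\Phi(a)-\Phi(a-1)$.

*Step 3: telescoping.* Insert (4) into (3). For $a\le R$, the total coefficient of $\delta_a$ is
$$\sum_{K=0}^{a-1}(d_{K+1}-d_K)\sum_{L=a}^R(e_L-e_{L+1})=d_ae_a=\theta_a.$$
Hence
$$N_y(f(|S|))\le\sum_{a=1}^{mn}\big[y_aq_a+\theta_a(\delta_a-y_aq_a)\big].$$
By (b), each $\delta_a-y_aq_a$ is nonnegative. We may therefore replace $\theta_a$ by $\theta$, and then by $1$. Since $\sum_a\delta_a=\Phi(mn)$, both inequalities follow. ∎

## 4. Proofs of the transfer results

### Proof of Theorem A

Define
$$Q_{j,L}=\sum_{a\in J_j,\ a\le L}q_av_av_a^*,\qquad\Phi(L)=\max_{W_j\text{ unitary}}N_y\Big(\sum_jW_jQ_{j,L}\Big).$$
Then $\Phi(0)=0$ and $Q_{j,mn}=f(|A_j|)$. We verify the hypotheses of Proposition 3.

*Condition (a).* Let $X=\sum_jW_jQ_{j,K}$ attain $\Phi(K)$. Then $X\Pi_K=0$, so $\operatorname{rank}X\le K$. Put
$$E_j=\sum_{a\in J_j,\ a\le K}v_av_a^*,\qquad U_j=\sum_{a\in J_j}u_av_a^*,\qquad C_j=\begin{pmatrix}W_jE_j\\U_j(I-E_j)\end{pmatrix}.$$
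Here $E_j$ is a projection and $U_j$ is unitary, so $C_j^*C_j=I$. Moreover
$$\widetilde X:=\sum_jC_jQ_{j,L}=\begin{pmatrix}X\\B_{K,L}\end{pmatrix}.$$
Split the domain as $\ker\Pi_K\oplus\operatorname{ran}\Pi_K$. The diagonal blocks of $\widetilde X$ then have the same nonzero singular values as $X$ and $B_{K,L}\Pi_K$ respectively. Lemma 1 and (N2) give
$$\Phi(L)\ge N_y(\widetilde X)\ge\Phi(K)+\rho(K,L).$$

*Condition (b).* If $L>n$, then $y_L=0$ and (b) follows from (a).

Let $L\le n$, and let $X=\sum_jW_jQ_{j,L-1}$ attain $\Phi(L-1)$. Choose an $L$-dimensional subspace $F$ containing $v_1,\dots,v_L$. Since $|X|$ vanishes on $F^\perp$, it has an ordered eigenbasis whose first $L$ vectors span $F$. Let $Y\in\mathcal O_y$ be built from this basis as in (2). Then
$$\Phi(L-1)\le\sum_j\|YQ_{j,L-1}\|_1,\qquad\|Yx\|_2\ge y_L\|x\|_2\quad(x\in F).$$

Let $k$ be the index with $L\in J_k$. The unit vector $v_L\in F$ is orthogonal to $\operatorname{ran}Q_{k,L-1}\subset F$. Hence
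$$\operatorname{dist}(Yv_L,\operatorname{ran}YQ_{k,L-1})\ge y_L.$$
We have $Q_{k,L}=Q_{k,L-1}+q_Lv_Lv_L^*$, and $Q_{j,L}=Q_{j,L-1}$ for $j\ne k$. Lemmas 1 and 2 give
$$\Phi(L)\ge\sum_j\|YQ_{j,L}\|_1\ge\Phi(L-1)+y_Lq_L.$$

*Conclusion.* Let $V$ be the $n\times mn$ matrix with columns $\sqrt{q_a}\,v_a$. Then $VV^*=G$, and $V^*V$ has diagonal $(q_a)$. Applying (N2) to successive leading principal submatrices of $V^*V$ gives
$$\sum_ay_aq_a\le N_y(V^*V)=N_y(G).$$
So Proposition 3 yields, for every weight $y$,
$$N_y(f(|S|))\le\theta\max_{W_j}N_y\Big(\sum_jW_jf(|A_j|)\Big)+(1-\theta)N_y(G).$$
Maximizing over weights with $\phi^*(y)\le1$ and using (N3), we get
$$\|f(|S|)\|\le\theta\max_{W_j}\Big\|\sum_jW_jf(|A_j|)\Big\|+(1-\theta)\|G\|.$$
Choose unitaries attaining this maximum. The maximum is at least $\|G\|$, since $W_j=I$ is allowed. This proves both inequalities of Theorem A. ∎

### Proof of Corollary B

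Since $|W_jf(|A_j|)|=f(|A_j|)$, we have $\|\sum_jW_jf(|A_j|)\|\le c^{\rm lin}\|G\|$. Theorem A now gives $c(f)\le1+\theta(f)(c^{\rm lin}-1)$. As $c^{\rm lin}\ge1$, this is at most $c^{\rm lin}$, so $c^{\rm conc}=c^{\rm lin}$. It is strictly less than $c^{\rm lin}$ when $\theta(f)<1<c^{\rm lin}$.

Suppose $\theta(f)=1$. Choose $\tau_k>0$ with $\eta_k:=\tau_kf'_+(\tau_k)/f(\tau_k)\to1$, and put $f_k(x)=f(\tau_kx)/f(\tau_k)$. By scaling, $c(f_k)=c(f)$. Concavity gives
$$x\le f_k(x)\le1+\eta_k(x-1)\qquad(0\le x\le1),$$
so $f_k(x)\to x$ uniformly on $[0,1]$.

Scale any family $(A_j)$ so that all its members and their sum are contractions. Apply the inequality defining $c(f_k)$ and let $k\to\infty$. This gives $c^{\rm lin}\le c(f)$. ∎

### Proof of Theorem C

Let $U$ and $V$ be the $n\times mn$ matrices with columns $\sqrt{q_a}\,u_a$ and $\sqrt{q_a}\,v_a$. Then $UU^*=G_*$ and $VV^*=G$. For $\tau>0$ put
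$$H=\tfrac12(\tau U^*U+\tau^{-1}V^*V).$$
Let $H_{K,L}$ be the principal submatrix of $H$ on the indices $K<a\le L$. This time take $\Phi(L)=N_y(H_{0,L})$ and $\Phi(0)=0$. By (N2),
$$\Phi(L)-\Phi(K)\ge\sum_{i\ge1}y_{K+i}\,s_i(H_{K,L}).\tag{5}$$

The $L$-th diagonal entry of $H$ is $\frac12(\tau+\tau^{-1})q_L\ge q_L$. So (5) gives condition (b).

For condition (a) we use the Bhatia–Kittaneh inequality [3], which states that $2s_i(XZ^*)\le s_i(X^*X+Z^*Z)$. It holds for rectangular $X,Z$ of equal size, by padding with zeros. Apply it to the columns $K<a\le L$ of $\tau^{1/2}U$ and $\tau^{-1/2}V$. This gives
$$s_i(B_{K,L}\Pi_K)\le s_i(B_{K,L})\le s_i(H_{K,L}),$$
so (5) also gives (a).

By Proposition 3,
$$N_y(f(|S|))\le N_y(H)\le\tfrac12\big(\tau N_y(G_*)+\tau^{-1}N_y(G)\big).$$
Use (N3) and then take the infimum over $\tau$. This gives $\|f(|S|)\|^2\le\|G\|\,\|G_*\|$.

For the second inequality, first note that $\|G_*\|\le\sum_j\|f(|A_j|)\|\le m\|G\|$. Next, let $\kappa$ be the norm of a rank-one projection. Then
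$$\|G_*\|\le\kappa\operatorname{Tr}G_*=\kappa\operatorname{Tr}G\le n\kappa\|G\|_\infty\le n\|G\|.\qquad∎$$

## 5. Proof of Theorem D

Let $\|\cdot\|_*$ be the dual norm. The polar decomposition, Lemma 1 and (N3) give
$$c^{\rm lin}=\max\frac{\sum_j\|YP_j\|_1}{\|Y\|_*\,\|\sum_jP_j\|},\tag{6}$$
where the maximum is over $Y,P_1,\dots,P_m\ge0$ in $M_n$ with nonzero denominator. By Corollary B it suffices to study this quantity. In this section $G=\sum_jP_j$ and $p'=p/(p-1)$.

### Part (i)

As in [11], two applications of Cauchy–Schwarz give
$$\sum_j\|YP_j\|_1\le\sum_j\|YP_j^{1/2}\|_2\,\|P_j^{1/2}\|_2\le(\operatorname{Tr}Y^2G)^{1/2}(\operatorname{Tr}G)^{1/2}.$$
If $g$ and $y$ are the ordered eigenvalues of $G$ and $Y$, then $\operatorname{Tr}Y^2G\le\sum_ig_iy_i^2$. This proves the upper bound.

Conversely, let $g,y\in\mathbb R_+^n$ and let $\omega$ be a primitive $n$-th root of unity. Put $Y=\operatorname{diag}(y)$ and
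$$z_j=n^{-1/2}\big(\sqrt{g_k}\,\omega^{jk}\big)_{k=1}^n,\qquad P_j=z_jz_j^*\qquad(1\le j\le n).$$
Put $P_j=0$ for $n<j\le m$. Then $G=\operatorname{diag}(g)$ and
$$\sum_j\|YP_j\|_1=\sum_{j=1}^n\|Yz_j\|_2\,\|z_j\|_2=\Big(\sum_kg_k\Big)^{1/2}\Big(\sum_kg_ky_k^2\Big)^{1/2}.\qquad∎$$

### Part (ii)

The exponents $r$ and $p'/2$ are conjugate. So (i) gives
$$c_{p,m,n}^2=\max_{g\in\mathbb R^n_+\setminus\{0\}}\frac{\|g\|_1\|g\|_r}{\|g\|_p^2}.\tag{7}$$
Let $h(g)$ be the logarithm of this quotient. Fix a maximizer $g$ and put $\sigma_k=\sum_ig_i^k$. At this point $\partial_ih=\psi(g_i)$, where
$$\psi(t)=\frac1{\sigma_1}+\frac{t^{r-1}}{\sigma_r}-\frac{2t^{p-1}}{\sigma_p}.$$
Since $\psi(0)>0$, no coordinate of $g$ vanishes. Hence $\psi(g_i)=0$ for every $i$.

Because $r>p$, the function $\psi$ is strictly convex in the variable $t^{p-1}$. So the $g_i$ take at most two values. If they take two, then $\psi'(a)>0$ at the larger value $a$.

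In that case $a$ occurs only once. Otherwise, replacing two coordinates $(a,a)$ by $(a+\varepsilon,a-\varepsilon)$ would increase $h$ by $\psi'(a)\varepsilon^2+o(\varepsilon^2)$. Thus, up to order and scaling, $g=(x,1,\dots,1)$ with $x\ge1$. ∎

### Part (iii)

Write $c_n=c_{p,m,n}$. Clearly $c_1=1$ and $c_n\le c_{n+1}$. For $g=(1,\varepsilon)$ the quotient in (7) is $1+\varepsilon+o(\varepsilon)$, so $c_2>1$.

Suppose that $n\ge2$ and $c_{n+1}=c_n=:c$. Then $c>1$. Take a maximizer of (6) in $M_n$ with $\|Y\|_{p'}=\|G\|_p=1$. Extended by zero, it is also a maximizer in $M_{n+1}$.

Let $E$ be the projection onto $\mathcal H=\operatorname{ran}G$. Replacing $Y$ by $|YE|$ changes none of the numbers $\|YP_j\|_1$ and does not increase $\|Y\|_{p'}$. By maximality that norm remains $1$. So we may assume that $Y$, like every $P_j$, is supported on $\mathcal H$.

*Step 1: $Y$ is invertible on $\mathcal H$.* Suppose $Y\xi=0$ for a unit vector $\xi\in\mathcal H$. For $0\le\varepsilon\le1$ put $Y_\varepsilon=Y+\varepsilon\xi\xi^*$ and $T_{j,\varepsilon}=|Y_\varepsilon P_j|$. Then
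$$T_{j,\varepsilon}^2=T_{j,0}^2+\varepsilon^2P_j\xi\xi^*P_j.$$
The square root is operator monotone, and $Y_\varepsilon$ and $P_j$ are contractions. So $T_{j,0}\le T_{j,\varepsilon}\le I$, and
$$\varepsilon^2\|P_j\xi\|_2^2=\operatorname{Tr}\big[(T_{j,\varepsilon}-T_{j,0})(T_{j,\varepsilon}+T_{j,0})\big]\le2\operatorname{Tr}(T_{j,\varepsilon}-T_{j,0}).$$
Thus the numerator of (6) grows by at least $\frac12\varepsilon^2\sum_j\|P_j\xi\|_2^2$. This sum is positive because $G\xi\ne0$. The denominator becomes $(1+\varepsilon^{p'})^{1/p'}=1+o(\varepsilon^2)$, since $p'>2$. This contradicts maximality.

*Step 2: every $P_j$ is invertible on $\mathcal H$.* Let $\mu>0$ be the least eigenvalue of $Y$ on $\mathcal H$. Suppose $P_j\xi=0$ for a unit vector $\xi\in\mathcal H$. Choose a unit vector $e\in\mathbb C^{n+1}$ orthogonal to $\mathcal H$. Fix $0<\delta<\mu/c$ and put
$$v=\delta\xi+\sqrt{1-\delta^2}\,e.$$
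Then $P_jv=0$ and $Yv=\delta Y\xi$. Since $\xi\perp\operatorname{ran}P_j$, we have $\operatorname{dist}(Yv,\operatorname{ran}YP_j)\ge\delta\mu$.

Replace $P_j$ by $P_j+\varepsilon vv^*$. By Lemma 2 the numerator of (6) becomes at least $c+\varepsilon\delta\mu$. The Schatten norm is differentiable away from $0$ for $p>1$, so
$$\|G+\varepsilon vv^*\|_p=1+\varepsilon\,v^*G^{p-1}v+o(\varepsilon)\le1+\varepsilon\delta^2+o(\varepsilon).$$
Maximality in $M_{n+1}$ forces $\delta\mu\le c\delta^2$. This contradicts the choice of $\delta$.

*Step 3: the contradiction.* The function $\Lambda(\mathbf P)=\sum_j\|YP_j\|_1$ of the tuple $\mathbf P=(P_j)$ is convex. Put $\mathbf P^0=(G,0,\dots,0)$. Hölder's inequality gives $\Lambda(\mathbf P^0)\le1$.

By Step 2, for small $\varepsilon>0$ the tuple $\mathbf P'=\mathbf P+\varepsilon(\mathbf P-\mathbf P^0)$ consists of positive semidefinite matrices. Their sum is $G$, so $\Lambda(\mathbf P')\le c$. Therefore
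$$c=\Lambda(\mathbf P)\le\frac{\Lambda(\mathbf P')+\varepsilon\Lambda(\mathbf P^0)}{1+\varepsilon}\le\frac{c+\varepsilon}{1+\varepsilon}<c,$$
which is absurd. ∎

### Part (iv)

For the lower bound, take $n=m$ and $x=(m-1)^{1/p}$ in (ii). This gives
$$c_{p,m,m}^{\,p}\ge\frac{m^{p/2}(m-1)^{1/2}}{2(m-1)}\ge\tfrac12m^{(p-1)/2}.$$

For the upper bound we compare the positive and negative parts of a matrix with zero block diagonal. This device is familiar from spectral bounds for the chromatic number [1].

Write $A_j=U_jP_j$ with $U_j$ unitary and $P_j=|A_j|$, and put
$$V=[P_1^{1/2},\dots,P_m^{1/2}],\qquad U=[U_1P_1^{1/2},\dots,U_mP_m^{1/2}],$$
$$Z=V^*V,\qquad D=U^*U-Z.$$
Then $S=UV^*$, $G=VV^*$ and $\|Z\|_p=\|G\|_p$. Let $D_+$ and $D_-$ be the positive and negative parts of $D$, and let $E$ be the support projection of $D_+$. Set
$$\alpha=\|EZE\|_p,\qquad\beta=\|(I-E)Z(I-E)\|_p.$$
By pinching, $\alpha^p+\beta^p\le\|G\|_p^p$. Since $-D\le Z$, we have $D_-\le(I-E)Z(I-E)$, and so $\|D_-\|_p\le\beta$.

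Let $F_1,\dots,F_m$ be the coordinate block projections. The diagonal blocks of $D$ vanish, so $F_jD_+F_j=F_jD_-F_j$. Use $D_+=\sum_jD_+^{1/2}F_jD_+^{1/2}$, then Hölder's inequality and pinching:
$$\|D_+\|_p\le\sum_j\|F_jD_+F_j\|_p=\sum_j\|F_jD_-F_j\|_p\le m^{1/p'}\beta.$$

Finally, $S^*S=V(Z+D)V^*\le G^2+VD_+V^*$. Rotfel'd's inequality for $t^{p/2}$, followed by Hölder's inequality, gives
$$\|S\|_p^p\le\|G\|_p^p+\|VE\,D_+^{1/2}\|_p^p\le\|G\|_p^p+(\alpha\|D_+\|_p)^{p/2}\le\|G\|_p^p+m^{(p-1)/2}(\alpha\beta)^{p/2}.$$
Since $(\alpha\beta)^{p/2}\le\frac12(\alpha^p+\beta^p)\le\frac12\|G\|_p^p$, the bound follows. ∎

## 6. Proof of Proposition E

Let $0<p<1$ and $d=\min\{m,n\}$, and use $S$ and $G$ as in Section 3. The function $f^p$ is concave. Rotfel'd's inequality and the concavity of $X\mapsto\operatorname{Tr}X^p$ give
$$\|f(|S|)\|_p^p\le\sum_j\operatorname{Tr}f(|A_j|)^p\le m^{1-p}\|G\|_p^p.\tag{8}$$
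Rotfel'd's inequality for $f$ itself gives
$$\|f(|S|)\|_p\le n^{1/p-1}\|f(|S|)\|_1\le n^{1/p-1}\|G\|_1\le n^{1/p-1}\|G\|_p.\tag{9}$$
Thus $c^{\rm conc}_{p,m,n}\le d^{1/p-1}$.

For the reverse bound, take the concave function $f=\mathbf 1_{(0,\infty)}$. Let $A_j=z_jz_j^*$ for $j\le d$, where the $z_j$ are linearly independent unit vectors, and let $A_j=0$ otherwise. Then $\|f(|S|)\|_p=d^{1/p}$. As the $z_j$ tend to a common vector, $\|G\|_p\to d$. Hence $c^{\rm conc}_{p,m,n}=d^{1/p-1}$.

The linear constant is attained, by compactness. Suppose that it equals $d^{1/p-1}$, and take an extremal family.

- If $d=n$, equality in (9) forces $|S|$ to be a nonzero multiple of $I$ and $G$ to have rank one. This is impossible, because $\ker G\subset\ker S$.
- If $d=m$, equality in (8) and the strict concavity of $\operatorname{Tr}X^p$ force $|A_1|=\dots=|A_m|=:P$. Then $S=(\sum_jU_j)P$ with $U_j$ unitary, so $\|S\|_p\le m\|P\|_p=\|G\|_p$. This contradicts $d^{1/p-1}>1$. ∎

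## References

1. T. Ando and M. Lin, *Proof of a conjectured lower bound on the chromatic number of a graph*, Linear Algebra Appl. 485 (2015), 480–484.
2. R. Bhatia, *Matrix Analysis*, Springer, 1997.
3. R. Bhatia and F. Kittaneh, *On the singular values of a product of operators*, SIAM J. Matrix Anal. Appl. 11 (1990), 272–277.
4. J.-C. Bourin, *A matrix subadditivity inequality for symmetric norms*, Proc. Amer. Math. Soc. 138 (2010), 495–504.
5. J.-C. Bourin and M. Uchiyama, *A matrix subadditivity inequality for $f(A+B)$ and $f(A)+f(B)$*, Linear Algebra Appl. 423 (2007), 512–518.
6. J.-C. Bourin and T. Zhang, *Matrix triangle inequalities: past, present, and future*, arXiv:2610.30538.
7. E.-Y. Lee, *Rotfel'd type inequalities for norms*, Linear Algebra Appl. 433 (2010), 580–584.
8. X. Li, *Sharp concave-function transfer for Lee-type Schatten norm inequalities*, arXiv:2608.25989.
9. J. Lin and Y. Zhang, *A proof of Lee's conjecture on the sum of absolute values of matrices*, J. Math. Anal. Appl. 516 (2022), 126542.
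10. Pang (2026), counterexamples for all $m\ge2$ and $1<p<2$; cited here as reported in [8].
11. H. Qiu, *Sharp quasi-reverse Minkowski inequality for Schatten norms*, arXiv:2608.17565.
12. S. Yu. Rotfel'd, *The singular numbers of the sum of completely continuous operators*, Topics in Mathematical Physics 3 (1969), 73–78.
13. Q. Tang and S. Zhang, *Generalizing Lee's conjecture on the sum of absolute values of matrices*, arXiv:2510.16846.
14. Zeng, Liu and Ratnavelu, *A counterexample to the Tang–Zhang Schatten norm conjecture and sharp positive results*, arXiv:2608.15558.
15. T. Zhang, *Operator symmetric moduli and sharp triangle inequalities*, arXiv:2603.01046.
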